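\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Orth}{Orth}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pfis}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\tld}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
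\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Even Stiefel-Whitney invariants for orthogonal involutions of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic not $2$, and let $F$ be a functor from
field extensions of $K$ to sets. Following Serre \cite{GMS}, a cohomological
invariant of $F$ attaches to each $x\in F(L)$ a class in $H^*(L)=H^*(L,\Z/2\Z)$,
compatibly with scalar extension. Witt invariants are defined likewise, with
values in $W(L)$. Since $I^m(L)/I^{m+1}(L)\simeq H^m(L)$ (\cite{OVV,Voe}), a Witt
invariant with values in $I^m$ induces a cohomological invariant of degree $m$.
Sums of invariants obtained in this way are called \emph{liftable}.

The cohomological invariants of the functor $\Quad_n$ of $n$-dimensional
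quadratic forms are the combinations of the Stiefel-Whitney classes. Those which
only depend on the similarity class are called \emph{even}. For $n$ even, they
have a basis $1,v_1,v_3,\dots,v_{n-1}$ over $H^*(K)$, with $v_i$ of degree $i$.
A similarity class of quadratic forms amounts to an orthogonal involution
on a split algebra, so there are two ways to ask for an extension of these invariants.
One may fix an algebra with orthogonal involution $(A,\sigma)$ over $K$ and consider
hermitian forms over it, that is, torsors under $O(A,\sigma)$. One may also,
more ambitiously, let the algebra vary, and consider the functor
$\Orth_n=H^1(-,PGO_n)$ of all central simple algebras of degree $n$ with
orthogonal involution.

Invariants of degree at most $3$ have been studied extensively (\cite{BOI,Mer}).
In higher degree, after work of Berhuy \cite{Ber}, Garrel proved in \cite{G4} that
all even invariants extend to liftable invariants of hermitian forms when $A$
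has index $2$, and asked whether they extend for every $A$ \cite[\S 3.1]{G4}.
His later description of Witt invariants \cite{G5} also concerns index $2$. In
arbitrary index, Hu and Lourdeaux \cite{HL} have constructed analogues of the
invariants $e_m$, but these take values in the unramified cohomology of a
generic splitting field. Such classes need not descend to the base field, as
the case of $e_3$ shows \cite[\S 3.4]{BPQ}.

We solve both extension problems. The first one always has a positive answer:
\emph{for every $(A,\sigma)$, whatever its index, all even invariants extend to
liftable invariants of $O(A,\sigma)$} (Theorem \ref{thm_herm}). The second one
has exactly one obstruction: \emph{an even invariant extends to $\Orth_n$ unless
$n\equiv 4 \bmod 8$ and its coefficient on $v_3$ is not a multiple of $(-1)$, and in that
case it does not extend} (Theorem \ref{thm_orth}). The extensions are explicit.
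Apart from this exception, $v_{d-1}$ is extended by the class of
\[ Q_n^d(A,\sigma)-\theta_A(c(n,d))\in I^{d-1}(L), \]
where $Q_n^d$ is a combination of even exterior powers, $c(n,d)$ is an explicit
integer, and $\theta_A$ is built from trace forms of algebras Brauer-equivalent
to $A$ (Theorem \ref{thm_cong}). Thus $PGO_n$ has invariants in all odd degrees from
$5$ to $n-1$, and the determination of all its invariants is reduced to that of
the invariants of the underlying algebra.

The invariants $Q_n^d$, and the idea of correcting them by a constant, come from
\cite{G4}. There the constant is found by diagonalizing into forms of reduced
dimension $2$, which is impossible in higher index. In Section \ref{sec_even} we show
instead, by Serre's method of residues, that $Q_n^d(A,\sigma)$ modulo $I^{d-1}$ does not
depend on $\sigma$. We may then compute with an involution obtained by transfer
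along a tower of quadratic extensions. Section \ref{sec_mixed} sets up the
tools for this: a model of the mixed Witt ring of \cite{G1,G2}, the multiplicative transfer
of Rost (see \cite{Bac}), and ideals of transfers from splitting fields.
The use of multiplicative transfers to compute Stiefel-Whitney classes goes back to
Kahn \cite{Kah}. Section \ref{sec_top} contains the main computation, which is
the case $d=n$. Section \ref{sec_main} deduces the other degrees and proves the
extension theorems.

\section{Even invariants and splitting fields}\label{sec_even}

We write $IC(F)$ for the $H^*(K)$-module of cohomological invariants of $F$,
and set $\rho=(-1)\in H^1$. In $GW(L)$ we put $\pfis{c}=1-\fdiag{c}$ and
$\pfis{c_1,\dots,c_r}=\prod\pfis{c_i}$. Recall that $\fdiag{2,2}=2$,
and that $W(L)$ has no odd torsion. For an \'etale $L$-algebra $E$,
$\tr_{E/L}$ is the Scharlau transfer along the trace, and
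$q_E=\tr_{E/L}(1)$. The transfer preserves $I^m$ and induces the
corestriction on $H^m$. We refer to \cite{EKM} for these facts.

\subsection{The split case}

As in \cite{G4}, we define operations $P_n^d$ and $Q_n^d$ by
\begin{equation}\label{eq_pq}
  \sum_d P_n^dX^d=\sum_j(-X)^j(1+X)^{n-j}\lambda^j,\qquad
  Q_n^d=\sum_{j\text{ even}}\binom{n-j}{d-j}\lambda^j .
\end{equation}
Thus $Q_n^d$ gathers the terms of $P_n^d$ with $j$ even.
On $\fdiag{a_1,\dots,a_n}$ the first polynomial is $\prod(1+\pfis{a_i}X)$.
So $P_n^d$ lifts the Stiefel-Whitney class $w_d$, and for $d\geq 1$ the values of
$Q_n^d$ on $\Quad_n$ are sums of $(d-1)$-fold Pfister forms \cite[\S 2]{G4}.
We let $v_{d-1}$ be the class of $Q_n^d$ in $H^{d-1}$. The next lemma is a variant of
the description of even invariants in \cite[\S 9]{G3}.

\begin{lem}\label{lem_basis}
  For $n$ even, $1,v_1,v_3,\dots,v_{n-1}$ is an $H^*(K)$-basis of the even
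  invariants in $IC(\Quad_n)$.
\end{lem}

\begin{proof}
  From $P_n^d(\fdiag{c}q)=P_n^d(q)+\pfis{c}(Q_n^d(q)-P_n^d(q))$ we get
  \[ w_d(\fdiag{c}q)=w_d(q)+(c)v_{d-1}(q). \]
  Expanding the left side for a generic $c$ gives
  $v_{d-1}=\sum_{i<d}\binom{n-i}{d-i}\rho^{d-i-1}w_i$, whose leading term is $w_{d-1}$
  when $d$ is even. As $w_0,\dots,w_n$ is a basis of $IC(\Quad_n)$
  \cite[\S 17]{GMS}, so is $1,v_1,w_2,v_3,\dots,v_{n-1},w_n$. By the displayed
  formula, a combination of these is even exactly when it involves none of
  $w_2,w_4,\dots,w_n$.
\end{proof}

\subsection{Exterior powers and trace forms}

For $j$ even, the $j$th exterior power of the standard representation of $O_n$ is an
orthogonal representation of $PGO_n=O_n/\{\pm1\}$. By twisting, $\lambda^j$ and
therefore $Q_n^d$ become Witt invariants of $\Orth_n$. On the involution adjoint to a
quadratic form they take their usual values.

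Let $A$ be a central simple $L$-algebra whose Brauer class $a$ lies in $H^2(L)$.
We call an element of $W(L)$ or $H^*(L)$ \emph{negligible} if it vanishes over
every splitting field of $a$. For any central simple algebra $B$, let $T_B$ be the form
$(u,u')\mapsto\Trd_B(uu')$.

\begin{defi}
  If $r>0$ is a multiple of $\ind(a)$, we set
  \[ \theta(2r)=\theta_A(2r)=r-T_B\in W(L), \]
  where $B$ is the algebra of degree $r$ in the class $a$. We also set $\theta(0)=0$.
\end{defi}

We have $T_{B\otimes B'}=T_BT_{B'}$, and $T_{M_r(L)}=r$ in $W(L)$. It follows
that $\theta(m)$ is negligible, and that
\[ \theta(m+m')=\theta(m)+\theta(m'),\qquad \theta(mm')=\theta(m)\theta(m'). \]
For a quaternion algebra $D$ with norm form $n_D$, we have
$2-T_D=\fdiag{2}n_D$ in $W(L)$. By Albert's theorem \cite[\S 16]{BOI}, if $\ind(a)\leq4$ then
$a=[D_1]+[D_2]$ for two quaternion algebras, and so
$\theta(8)=2n_{D_1}+2n_{D_2}-n_{D_1}n_{D_2}$. Hence:
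\begin{equation}\label{eq_theta_small}
  \begin{aligned}
  &\text{if }\ind(a)\leq 2, &&\theta(4)\in I^2(L)\text{ has class }a;\\
  &\text{if }\ind(a)\leq 4, &&\theta(8)\in I^3(L)\text{ has class }\rho a.
  \end{aligned}
\end{equation}

\subsection{Rigidity}

In this part $\mathcal{M}$ stands for either $W$ or $H^*$. The argument below is modelled on
those of \cite{GMS}. For quaternion algebras, a similar one appears in \cite{G5}.

\begin{lem}\label{lem_rigid}
  Let $\Omega$ be the complement, in an affine space $V$ over $L$, of a hypersurface
  whose irreducible components all have function fields splitting $a$.
  Let $\phi:\Omega(F)\to\mathcal{M}(F)$ be natural in the extension $F/L$. Assume that $\phi$ is
  zero when $F$ splits $a$, and that $\phi(u)=\phi(u(0))$ in $\mathcal{M}(F((t)))$ for
  all $F$ and all $u\in\Omega(F[[t]])$. Then $\phi$ is constant on $\Omega(L)$.
\end{lem}

\begin{proof}
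  Extensions of odd degree are injective on $\mathcal{M}$, so we may assume $L$ is perfect.
  Let $\xi$ be the generic point of $V$. The completed local ring of $V$ at a prime
  divisor with function field $F$ is $L$-isomorphic to $F[[t]]$. If the divisor
  meets $\Omega$, the image of $\phi(\xi)$ in $\mathcal{M}(F((t)))$ comes from $\mathcal{M}(F)$.
  Otherwise $F$ splits $a$ and this image is zero. So $\phi(\xi)$ has no residue on
  $V$. By the exact sequence for the affine line, applied to one variable at a time,
  $\phi(\xi)$ comes from some $m\in\mathcal{M}(L)$.

  If $u\in\Omega(L)$, the point $u+t\xi\in\Omega(L(V)[[t]])$ has algebraically independent
  coordinates over $L$. Hence $\phi(u)=\phi(u+t\xi)=m$ over $L(V)((t))$, and therefore over $L$.
\end{proof}

\begin{coro}\label{cor_invol}
  Consider invariants of the functor sending $F/L$ to the set of conjugacy classes of
  orthogonal involutions on $A_F$.
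  \begin{enumerate}
  \item An invariant which is zero whenever $A_F$ is split is constant.
  \item A Witt invariant which takes values in $I^m$ whenever $A_F$ is split is constant
    modulo $I^m$.
  \end{enumerate}
\end{coro}

\begin{proof}
  Fix an orthogonal involution $\sigma$ on $A$. The others are the $\Int(u)\circ\sigma$ with
  $u$ symmetric and invertible. In the space of symmetric elements, the hypersurface
  $\Nrd=0$ is irreducible and its generic point has corank $1$, as one sees over a
  separable closure. The annihilator of this point is an ideal of reduced dimension $1$,
  so the function field splits $A$. If $u$ is symmetric and invertible over $F[[t]]$,
  the binomial series gives a square root $g$ of $u(0)^{-1}u$, and $u=\sigma(g)u(0)g$.
  So $u$ and $u(0)$ define conjugate involutions. Lemma \ref{lem_rigid}, over
  each extension of $L$, now gives (1).

  For (2), call the invariant $\beta$, and suppose that $\beta-\beta(\sigma)$ has values in
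  $I^j$ with $j<m$. Its class in $H^j$ vanishes over splitting fields and at $\sigma$.
  By (1) this class is zero, so $\beta-\beta(\sigma)$ has values in $I^{j+1}$.
\end{proof}

\begin{coro}\label{cor_etale}
  Let $x\in\mathcal{M}(L)$ be negligible, and let $u$ be an $\mathcal{M}$-valued invariant of
  \'etale algebras of degree $2l$. If all factors of $E$ split $a$, then
  $x\cdot u(E)=x\cdot u(C^l)$, where $C=L[Y]/(Y^2+1)$.
\end{coro}

\begin{proof}
  If $L$ is finite then $x=0$, so assume it is infinite. By Serre's theorems
  \cite[\S 25, \S 29]{GMS}, there is an invariant $u'$ of $\Quad_{2l}$ with $u(E)=u'(q_E)$
  for all $E$. Apply Lemma \ref{lem_rigid} to $e\mapsto x\cdot u'(\tr_{E/L}\fdiag{e})$ on the
  units of $E$. This is allowed since the function field of each component of the
  norm hypersurface contains a factor of $E$. Now write $E=L[s]$. The coefficient of
  $s^{2l-1}$ is a linear form $\Tr(e\,\cdot)$ with $e$ invertible, and $1,s,\dots,s^{l-1}$ span a
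  Lagrangian of $\tr_{E/L}\fdiag{e}$. So this form is hyperbolic, as is $q_{C^l}$.
\end{proof}

\section{Transfers and norms of mixed forms}\label{sec_mixed}

In this section and the next, $L$ is infinite, with separable closure $L_s$ and absolute
Galois group $\Gamma$, and $a$ is the class of an algebra with orthogonal
involution $(A,\sigma)$ over $L$.

\subsection{Mixed forms}

Identify $(A,\sigma)_{L_s}$ with $\End(V_0)$, endowed with the adjoint involution of a
symmetric form $b_0$. Each $\gamma\in\Gamma$ acts on $\End(V_0)$ as conjugation by a
$\gamma$-semilinear map $g$ with $b_0(gv,gw)=\gamma b_0(v,w)$, and $g$ is unique up to sign.
The pairs $(\gamma,g)$ form a central extension $\tld\Gamma$ of $\Gamma$ by $\{\pm1\}$.

\begin{defi}
  A space is a finite-dimensional $L_s$-vector space with a continuous semilinear action
  of $\tld\Gamma$. A form is a space with an equivariant non-degenerate symmetric
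  bilinear form. They are even (resp.\ odd) if $-1\in\tld\Gamma$ acts as $1$ (resp.\ $-1$).
  We write $\tld{GW}(L)$ for the Grothendieck ring of forms, and $\tld W(L)$ for its quotient
  by the ideal of hyperbolic forms $\Hy(V)=V\oplus V^*$.
\end{defi}

This is a version by Galois descent of the mixed rings of \cite{G1,G2}. Both rings are
$\Z/2\Z$-graded, with even components $GW(L)$ and $W(L)$. An element of $\tld{GW}(L)$ is
determined by its Witt class and its two dimensions, even and odd. Forms have exterior
powers, so (\ref{eq_pq}) makes sense for them.

By descent, $V\mapsto\Hom(V_0,V)$ identifies odd spaces with right $A$-modules. So an odd
space $V$ is determined by its dimension, which can be any multiple of $\ind(a)$. The even
space $\End(V)$ descends to an algebra in the class $a$, whose trace form we write $T_V$
(we use the same notation for even spaces). By Hilbert 90, each orthogonal involution on
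this algebra is adjoint to a form $h$ on $V$, unique up to a scalar. For $j$ even,
$\lambda^j(h)$ is the value of $\lambda^j$ on that involution.

All this applies over a finite separable extension $F/L$, using the preimage of its Galois
group in $\tld\Gamma$. More generally, a form over an \'etale algebra is an equivariant
family indexed by the corresponding $\Gamma$-set. The transfer $\tr$ is the orthogonal sum
of the family. It is transitive, commutes with base change, and satisfies the projection
formula.

\begin{lem}\label{lem_diag}
  Let $h$ be an odd form on $V$, and let $s\in\End(V)$ be defined over $L$, invertible and
  self-adjoint, with distinct eigenvalues. Put $E=L[s]$. There is an odd form $y$ of
  dimension $1$ over $E$ such that
  \[ h=\tr_{E/L}(y),\qquad h(s\,\cdot,\cdot)=\tr_{E/L}(\fdiag{s}y). \]
  Such an $s$ always exists, the factors of $E$ split $a$, and $xh=0$ in $\tld W(L)$
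  for every negligible $x\in W(L)$.
\end{lem}

\begin{proof}
  The eigenlines of $s$ are pairwise orthogonal and form an equivariant family $y$.
  The conditions on $s$ define a dense open subset of the space of self-adjoint elements.
  A field carrying an odd space of dimension $1$ splits $a$. The last claim then follows
  from the projection formula.
\end{proof}

\begin{defi}
  For an odd form $h$ of dimension $n$, we set
  \[ \pi(h)=P_n^n(h)=\sum_j(-1)^j\lambda^j(h)\in\tld{GW}(L). \]
\end{defi}

The even component of $\pi(h)$ is $Q_n^n(h)$. For $n>0$ its dimensions are
$(2^{n-1},-2^{n-1})$, and $\pi(h\perp h')=\pi(h)\pi(h')$.

\begin{ex}\label{ex_hyp}
  Let $V$ be odd of dimension $l>0$. In the exterior algebra of $\Hy(V)$, the summands
  $\Lambda^pV\otimes\Lambda^qV^*$ with $p\neq q$ pair off into hyperbolic forms. So in
  $\tld W(L)$ the odd powers of $\Hy(V)$ vanish, and
  $\lambda^{2p}(\Hy(V))=(-1)^pT_{\Lambda^pV}$. Now $T_{\Lambda^pV}$ is $\binom lp$ for $p$ even,
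  and $\binom lp-\theta(2\binom lp)$ for $p$ odd. Hence $\pi(\Hy(V))=\theta(2^l)$ in $\tld W(L)$.
\end{ex}

\subsection{Quadratic norms}

Let $L'=L(\sqrt\delta)$ be a quadratic field extension. We write $\tr=\tr_{L'/L}$ and
$\tau=\tr(1)=\fdiag{2,2\delta}$, and we note that $\tr\fdiag{\sqrt\delta}$ is hyperbolic.
A form $x$ over $L'$ is a family with two members. Exchanging them gives the conjugate
$\bar x$, and their tensor product is a form $N(x)$ over $L$. We have
\begin{equation}\label{eq_norm}
  N(xx')=N(x)N(x'),\quad N(x+x')=N(x)+N(x')+\tr(x\bar x'),\quad N(x)_{L'}=x\bar x .
\end{equation}
Being quadratic, $N$ extends uniquely to a map $\tld{GW}(L')\to\tld{GW}(L)$ with the same
properties. On even forms it is Rost's norm. In particular
\[ \tau N(x)=\tr(x\bar x),\qquad N(\fdiag{c})=\fdiag{c\bar c},\qquad
   N(r)=r+\tbinom r2\tau\quad(r\in\Z), \]
so that $N(-1)=\tau-1$. Moreover $N(T_B)=T_{\cores(B)}$ for a central simple $L'$-algebra $B$.

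The norm does not factor through Witt rings. Let $U(V)$ be the Witt class of $N(\Hy(V))$.
By (\ref{eq_norm}) it is additive in $V$, so it is defined on virtual spaces. We denote
by $r$ the trivial space of dimension $r$.

\begin{lem}\label{lem_u}
  The following hold in $\tld W(L)$.
  \begin{enumerate}
  \item $N(x+\Hy(V))=N(x)+U(V)$ for any virtual space $V$.
  \item $(2-\tau)N(x)=U(V)$ if $V$ is the virtual space underlying $x$.
  \item $U(r-V)=\theta(4r)-\tr(\theta(2r))$ if $V$ is odd of dimension $r$.
  \item If $\ind(a_{L'})$ divides $r$, and $x$ has Witt class $\theta(2r)$ and dimensions
    $(2r^2,-2r^2)$, then $N(x)=\theta(4r^2)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In (1) the cross term is hyperbolic. For (2), we have $\fdiag{1,-1}x=\Hy(V)$ and
  $U(1)=N(\fdiag{1,-1})=2-\tau$. For (3), $N(\Hy(V))$ is the sum of a hyperbolic form and of
  $(V\otimes\bar V^*)\oplus(V^*\otimes\bar V)$. The latter is the off-diagonal part of the trace
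  form of $\End(V\oplus\bar V)$. So $U(V)=T_{\tr V}-\tr(T_V)$, while $U(r)=2r-r\tau$.

  For (4), take $V$ odd of dimension $r$. Comparing Witt classes and dimensions,
  \[ x=r-T_V+\tbinom r2\Hy(1)+r\,\Hy(r-V). \]
  The corestriction of $\End(V)$ is split, so $N(T_V)=r^2$ in $W(L)$. Therefore
  \begin{align*}
    N(x)&=r+\tbinom r2\tau+(\tau-1)r^2-r\tr(T_V)+\tbinom r2(2-\tau)+rU(r-V)\\
        &=r\tr(\theta(2r))+rU(r-V)=\theta(4r^2).\qedhere
  \end{align*}
\end{proof}

\begin{lem}\label{lem_pi_tr}
  Let $b$ be an odd form of dimension $r$ over $L'$. The element
  $\pi(\tr b)-N(\pi(b))$ of $\tld{GW}(L)$ depends only on $r$. It is zero if
  $2\ind(a_{L'})$ divides $2^{r-1}$.
\end{lem}

\begin{proof}
  Write $\pi(b)=b_0-b_1$, where $b_0$ and $b_1$ are the sums of the even and odd exterior
  powers. In $\Lambda(V\oplus\bar V)=\Lambda V\otimes\Lambda\bar V$, exchanging two factors of
  odd degree introduces a sign, which twists the form by $\fdiag\delta$. Thus
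  \begin{align*}
    \pi(\tr b)&=N(b_0)+\fdiag\delta N(b_1)-\tr(b_0\bar b_1),\\
    N(\pi(b))&=N(b_0)+(\tau-1)N(b_1)-\tr(b_0\bar b_1).
  \end{align*}
  The difference is $\pfis2\fdiag{1,\delta}N(b_1)$, and both its dimensions are zero. Since
  $2\pfis2=0$, its Witt class is $\pfis2(2-\tau)N(b_1)=\pfis2U(V_1)$, where $V_1$ is the odd
  space of dimension $2^{r-1}$. This vanishes when $V_1$ is a sum of two isomorphic spaces.
\end{proof}

\subsection{Transfers from splitting fields}

In this part all field extensions are finite and separable. If $F$ splits $a$, choose an
odd form $y$ of dimension $1$ over $F$. Then $y^2=1$ and $\tld W(F)=W(F)\oplus W(F)y$. As
$(1-y)^2=2(1-y)$, the powers of the ideal $\tld I(F)$ of classes of even total dimension are
\[ \tld I^d(F)=I^d(F)+(1-y)I^{d-1}(F)\qquad(d\geq1). \]

\begin{defi}
  Let $\Phi^d(L)\subset\tld{GW}(L)$ consist of the elements whose Witt class lies in
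  $\tld I^d(F)$ over every splitting field $F$. For $d\geq1$, let $\J^d(L)$ be the subgroup
  of $\tld{GW}(L)$ generated by the $\tr_{F/L}(\pfis{c}w)$, where $F$ splits $a$,
  $c\in F^\times$ and $w\in\Phi^{d-1}(F)$.
\end{defi}

For instance $\pi(h)\in\Phi^n$ if $\dim h=n$, since over a splitting field it is a product of
$n$ factors $1-\fdiag{c_i}y$. Elements of $\J^d$ have both dimensions zero, so we may also
view $\J^d$ inside $\tld W$. The projection and base change formulas give
\[ \J^d\subset\Phi^d,\qquad \J^d\Phi^e\subset\J^{d+e},\qquad \tr_{F/L}(\J^d(F))\subset\J^d(L). \]
They also show that negligible elements annihilate $\J^d$. Finally, \emph{the even component
of an element of $\J^d(L)$ lies in $I^{d-1}(L)$}, because transfers preserve $I^{d-1}$.

\begin{prop}\label{prop_norm_j}
  If $x,x'\in\Phi^d(L')$ and $x-x'\in\J^d(L')$, then $N(x)-N(x')\in\J^{2d}(L)$.
\end{prop}

\begin{proof}
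  By (\ref{eq_norm}) and the rules above, it is enough to show that
  $N(\tr_{F/L'}u)\in\J^{2d}(L)$, for $u=\pfis cw$ as in the definition. The $L$-embeddings
  $F\to L_s$ fall into two classes according to their restriction to $L'$, and $\Gamma$ acts
  on the pairs $\{s,s'\}$ having one member in each class. Expanding the tensor product of two
  sums writes $N(\tr_{F/L'}u)$ as a sum with one term for each orbit. Let $F_0$ be the fixed
  field of the stabilizer of $\{s,s'\}$. If this stabilizer fixes $s$, the term is
  $\tr_{F_0/L}(s(u)s'(u))$. Otherwise $F_1=F_0L'$ is quadratic over $F_0$ and contains $s(F)$,
  and the term is $\tr_{F_0/L}N_{F_1/F_0}(s(u))$. This expansion, valid for forms, holds for
  virtual forms too because both sides are quadratic in $u$.

  Terms of the first kind lie in $\J^{2d}$. For the second kind, we are reduced to proving
  $N(\pfis cw)\in\J^{2d}(L)$ when $L'$ itself splits $a$. By Lemma \ref{lem_u}(2) we have
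  $(2-\tau)\fdiag{c\bar c}=2-\tau$, so in $W(L)$
  \[ N(\pfis c)=1+(\tau-1)\fdiag{c\bar c}-\tr\fdiag c=\tr\pfis c-\pfis{c\bar c}. \]
  There is $c'\in L'^\times$ with $\pfis{c\bar c}=\tr(\fdiag{c'}\pfis c)$. Indeed, if $c\in L$ take
  $c'=\sqrt\delta$. Otherwise choose $c'$ with $\Tr(c')=1$ and $\Tr(c'c)=0$, so that
  $\tr\fdiag{c'}=\fdiag{1,-c\bar c}$ and $\tr\fdiag{c'c}$ is hyperbolic. Hence
  $N(\pfis c)=\tr\pfis{c',c}$, and this holds in $GW(L)$ as both sides have dimension zero.
  Finally $N(\pfis cw)=\tr(\pfis{c',c}w\bar w)\in\J^{2d}(L)$.
\end{proof}

We say that $L$ is \emph{$2$-special} if $\Gamma$ is a pro-$2$-group. Every finite separable
extension of $L$ is then a tower of quadratic extensions.

\begin{coro}\label{cor_pi_indep}
  If $L$ is $2$-special and $h,h'$ are odd forms of dimension $n=\ind(a)$, then
  $\pi(h)-\pi(h')\in\J^n(L)$.
\end{coro}

\begin{proof}
  The underlying spaces are isomorphic, so $h'=h(s\,\cdot,\cdot)$ with $s$ self-adjoint.
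  For a general choice of the isomorphism, $s$ has distinct eigenvalues. Then $E=L[s]$ is a
  field, as it lies in a division algebra. With the notation of Lemma \ref{lem_diag},
  $\pi(\fdiag sy)-\pi(y)=\pfis sy\in\J^1(E)$. We go down from $E$ to $L$ by quadratic steps,
  applying Lemma \ref{lem_pi_tr} and Proposition \ref{prop_norm_j} at each one.
\end{proof}

\section{The invariant of top degree}\label{sec_top}

We will compute $\pi(h)$ modulo $\J^n$ for division algebras of degree $n\geq8$, by induction.
The answer is $\theta(2^{n/2})$, which has no meaning for $n=4$. So degree $8$ needs a direct
computation, based on the following formulas in degree $4$.

\subsection{Biquaternion algebras}

\begin{lem}\label{lem_biquat}
  Suppose $a=[D_1]+[D_2]$ with $D_i$ quaternion algebras. Let $h$ be an odd form of dimension $4$
  whose adjoint involution is the tensor product of their canonical involutions. Put
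  \[ f_i=\fdiag2n_{D_i},\qquad \psi=f_1-f_2,\qquad z=f_2-h. \]
  Then $\pi(h)=f_1+f_2-2h=2z+\psi$, the class of $\psi$ is negligible, $z\in\Phi^3(L)$, and the
  Witt class of $\pi(h)z+\psi f_2$ lies in $\J^7(L)$.
\end{lem}

\begin{proof}
  Let $*$ be the involution. The isomorphism $V\otimes V\simeq\End(V)$ given by $h$ identifies
  $h^2$ with the form $\Trd(u^*u')$, and $\fdiag2\lambda^2(h)$ with its restriction to
  skew-symmetric elements. These are the sums of a pure quaternion of $D_1$ and one of $D_2$.
  Hence $h^2=f_1f_2$ and $\lambda^2(h)=f_1+f_2-2$. The determinant of $\lambda^2(h)$ is
  $\lambda^4(h)^3$, so $\lambda^4(h)=1$ and $\lambda^3(h)=\lambda^4(h)h=h$. This gives $\pi(h)$.

  Over a splitting field we have $D_1\simeq D_2$, so $\psi=0$. There the involution is adjoint to
  $n_{D_2}$ \cite[11.1]{BOI}, so $z=n_{D_2}(\fdiag2-\fdiag cy)\in\tld I^3$ for some scalar $c$.

  Each $u\in D_i^\times$ is a similitude of $h$ with multiplier $n_{D_i}(u)$, so $f_ih=4h$.
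  Also $f_i^2=4f_i$. Therefore
  \[ \pi(h)z+\psi f_2=(3f_1f_2+4f_2-16h)+(f_1f_2-4f_2)=f_1f_2z . \]
  It remains to see that the Witt class of $f_1f_2$ is in $\J^4$. Write $D_i=(a_i,b_i)$, and let
  $F=L[\alpha,\beta]$ be the \'etale algebra of degree $4$ with $\alpha^2=a_1a_2$ and
  $\beta^2=b_1b_2$. Its factors split $a$, and in $W(L)$
  \[ f_1f_2=\pfis{a_1,b_1}\fdiag{1,a_1a_2}\fdiag{1,b_1b_2}=\tr_{F/L}\pfis{a_1,b_1,\alpha,\beta}.\qedhere \]
\end{proof}

\subsection{Division algebras}

\begin{prop}\label{prop_division}
  Suppose $L$ is $2$-special and $\ind(a)=n=2k\geq8$. Then every odd form $h$ of dimension $n$
  satisfies $\pi(h)\equiv\theta(2^k)$ modulo $\J^n(L)$ in $\tld W(L)$.
\end{prop}

\begin{proof}
  A maximal separable subfield of the division algebra contains a quadratic extension
  $L'=L(\sqrt\delta)$, and $\ind(a_{L'})=k$. By Corollary \ref{cor_pi_indep} we may take
  $h=\tr(b)$, for any odd form $b$ of dimension $k$ over $L'$. As $2k$ divides $2^{k-1}$,
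  Lemma \ref{lem_pi_tr} gives $\pi(h)=N(\pi(b))$.

  \emph{The case $n=8$.} Write $a_{L'}=[D_1]+[D_2]$, and take $b$, $f_i$, $\psi$, $z$ as in
  Lemma \ref{lem_biquat}, over $L'$. Put $x=\pi(b)=2z+\psi$ and $t_i=T_{D_i}$. In $W(L')$ we have
  \[ f_i=2-t_i,\qquad t_i^2=4,\qquad \psi=t_2-t_1,\qquad \theta(8)=4-t_1t_2=\psi t_2. \]
  We compute in $\tld W(L)$ the three terms of $N(x)=N(2z)+N(\psi)+2\tr(\psi\bar z)$.

  First, $N(2)=2\tau+(2-\tau)$. So Lemma \ref{lem_u}(2) and (3) give
  \[ N(2z)=2\tr(z\bar z)+\theta(16)-\tr(\psi t_2). \]
  Next, $f_i=2-t_i+3\Hy(1)$ in $GW(L')$, whence
  \[ N(f_i)=N(2)+(\tau-1)T_{\cores(D_i)}-2\tr(t_i)+3U(1). \]
  Since $\cores(a_{L'})=2a=0$, the algebras $\cores(D_1)$ and $\cores(D_2)$ are isomorphic. So
  $N(f_1)-N(f_2)=2\tr(\psi)$, and applying (\ref{eq_norm}) to $f_1=\psi+f_2$ yields
  \[ N(\psi)=2\tr(\psi)-\tr(\psi\bar f_2). \]
  Lastly $\psi\bar z=\psi\bar f_2$ by Lemma \ref{lem_diag}, because $\psi$ is negligible.
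  Adding up, and using $\tr(\psi f_2)=\tr(\bar\psi\bar f_2)$, we find
  \[ N(x)=\theta(16)+\tr(R),\qquad R=2z\bar z+(\psi+\bar\psi)\bar f_2\in\tld W(L'). \]

  We make two observations on $R$. The first is that
  \[ R=x\bar z+\bar\psi\bar f_2=(x-\bar x)\bar z+\overline{xz+\psi f_2} \]
  lies in $\J^7(L')$. This follows from Lemma \ref{lem_biquat}, and from Corollary
  \ref{cor_pi_indep} applied to $b$ and $\bar b$, which gives $x-\bar x\in\J^4(L')$.

  The second is that $R$ is extended from $L$. This is clear for $z\bar z=N(z)_{L'}$ and for
  $\psi+\bar\psi=\tr(\psi)_{L'}$. What remains is $(\psi+\bar\psi)\bar t_2$, a combination of the
  products $t_i\bar t_2$ and $\bar t_i\bar t_2$. Each of them is the trace form of a biquaternion
  algebra with split corestriction. Such an algebra has an $L'/L$-unitary involution
  \cite[3.1]{BOI}, and its trace form is extended from the $L$-space of symmetric elements.

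  The second observation gives $\tr(\fdiag{\sqrt\delta}R)=0$. Together with the first, this shows
  that $\tr(R)=\tr(\pfis{\sqrt\delta}R)\in\J^8(L)$.

  \emph{The case $n\geq16$.} By induction $\pi(b)-x\in\J^k(L')$ for some $x\in\tld{GW}(L')$ of Witt
  class $\theta(2r)$, where $r=2^{k/2-1}$. The dimensions of $x$ are those of $\pi(b)$, namely
  $(2r^2,-2r^2)$. By Proposition \ref{prop_norm_j} and Lemma \ref{lem_u}(4),
  $N(\pi(b))\equiv N(x)=\theta(2^k)$ modulo $\J^n(L)$.
\end{proof}

\subsection{Arbitrary algebras}

If $A$ has degree $2k$ with $k\geq3$, the largest power of $2$ dividing $4k$ is at most $2^k$.
So $\theta(2^k)$ is defined.

\begin{prop}\label{prop_top}
  Let $(A,\sigma)$ have degree $n=2k$. If $k\geq3$, then
  \[ Q_n^n(A,\sigma)\equiv\theta(2^k)\mod I^{n-1}(L). \]
  If $k=2$, then $Q_4^4(A,\sigma)$ lies in $I^2(L)$ and has class $a$.
\end{prop}

\begin{proof}
  By Corollary \ref{cor_invol}(2), it is enough to treat one involution on $A$. For $k=2$,
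  Lemma \ref{lem_biquat} provides one with $Q_4^4=f_1+f_2$.

  Let $k\geq3$. Extensions of odd degree are injective on each $I^j/I^{j+1}$, so we may assume $L$ is
  $2$-special. We may also assume $m=\ind(a)\geq2$. If $n/m$ is even, use a hyperbolic form and
  Example \ref{ex_hyp}. If $n=m$, take even components in Proposition \ref{prop_division}.

  Otherwise take $h=h_0\perp\Hy(V)$, with $\dim h_0=m$ and $\dim V=k-m/2>0$. Then
  $\pi(h)=\pi(h_0)\theta(2^{k-m/2})$ in $\tld W(L)$, so it suffices to find $h_0$ with
  \[ \pi(h_0)\theta(2m)=2^{m/2}\theta(2m). \]
  The odd component of $\pi(h_0)$ does not contribute, by Lemma \ref{lem_diag}. For $m\geq8$ the
  equality follows from Proposition \ref{prop_division}, since $\theta(2m)$ annihilates $\J^m$.
  For $m=4$ take the form of Lemma \ref{lem_biquat}. With $t_i=T_{D_i}$ the equality reads
  $(4-t_1-t_2)(4-t_1t_2)=4(4-t_1t_2)$, which holds as $t_i^2=4$. For $m=2$ and $a=[D]$, we have
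  $\lambda^2(h_0)=\fdiag{n_D(u)}$, where $u$ spans the skew-symmetric elements. The equality follows
  because $n_D(u)$ is a similarity factor of $\theta(4)=\fdiag2n_D$.
\end{proof}

\section{Invariants of algebras with involution}\label{sec_main}

\subsection{Sums over subsets}

Let $E$ be an \'etale $L$-algebra of degree $n$, with $\Gamma$-set $S$. For $J\subset S$, let $L_J$
be the fixed field of the stabilizer of $J$, and $E_J$ the \'etale $L_J$-algebra defined by $J$.
Given an equivariant family of elements $x_J$ over the fields $L_J$, we write $\sum_Jx_J$ for its
transfer to $L$, that is, the sum of the $\tr_{L_J/L}(x_J)$ over representatives of the orbits.
Transitivity of the transfer allows us to reorder multiple sums as usual.

\begin{defi}
  We define $M(E)=\sum_iM_i(E)X^i\in W(L)[X]$ by induction on the degree of $E$, through the relation
  \begin{equation}\label{eq_def_m}
    \sum_{J\subset S}X^{|J|}M(E_{S\setminus J})=(1+X)^n .
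  \end{equation}
\end{defi}

\begin{lem}\label{lem_m}
  Each $M_i$ is a Witt invariant of \'etale algebras with values in $I^i$, and
  $M(C^l)=(1+2X)^l$.
\end{lem}

\begin{proof}
  Multiplying the relations (\ref{eq_def_m}) for $E$ and $E'$ shows by induction that
  $M(E\times E')=M(E)M(E')$. Directly, $M(E)=1$ in degree $0$ or $1$, and $M(E)=1+(2-q_E)X$ in degree $2$.
  This gives $M(C^l)$, and shows that $M_i(E)\in I^i$ when $E$ is a product of algebras of degree at
  most $2$. By Serre's splitting principle \cite[\S 24]{GMS}, a cohomological invariant of \'etale
  algebras vanishing on such products is zero. So if $M_i$ has values in $I^j$ with $j<i$, it has
  values in $I^{j+1}$.
\end{proof}

Now let $L$ be infinite, and let $h=\tr_{E/L}(y)$ be an odd form of dimension $n=2k$ on a space $V$,
written as in Lemma \ref{lem_diag}. The lines indexed by $J$ span an odd form $(V_J,h_J)$ over $L_J$.
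In particular $\ind(a_{L_J})$ divides $|J|$.

\begin{lem}\label{lem_expand}
  In $\tld W(L)$ we have $P_n^d(h)=\sum_{|J|\leq d}\pi(h_J)M_{d-|J|}(E_{S\setminus J})$.
\end{lem}

\begin{proof}
  Let $\det(h_I)$ be the top exterior power of $h_I$. Then $\lambda^j(h)=\sum_{|I|=j}\det(h_I)$, and
  likewise for each $h_J$. Hence
  \begin{align*}
    \sum_JX^{|J|}\pi(h_J)M(E_{S\setminus J})
    &=\sum_I(-X)^{|I|}\det(h_I)\sum_{J\supset I}X^{|J\setminus I|}M(E_{S\setminus J})\\
    &=\sum_I(-X)^{|I|}(1+X)^{n-|I|}\det(h_I),
  \end{align*}
  which is the polynomial of (\ref{eq_pq}).
\end{proof}

\begin{lem}\label{lem_sum_theta}
  For $3\leq i\leq k$, the integer $2^i\binom ki$ is divisible by $2\ind(a)$, and
  $\sum_{|J|=2i}\theta(2^i)=\theta\big(2^i\binom ki\big)$.
\end{lem}

\begin{proof}
  Separating the diagonal and off-diagonal entries in $\End(V)$ gives
  $T_V=q_E+\sum_{|I|=2}(T_{V_I}-q_{E_I})$. The same decomposition for the even space with basis $S$ gives
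  $n=q_E+\sum_{|I|=2}(2-q_{E_I})$. Subtracting,
  \[ \theta(2n)=\sum_{|I|=2}\theta(4). \]
  Apply this to each $h_J$ and reorder the sums. We get
  \[ \sum_{|J|=2i}\theta(4i)=\sum_{|I|=2}\theta(4)\,u(E_{S\setminus I}), \]
  where $u(E')$ is the trace form of the algebra of $(2i-2)$-element subsets attached to $E'$.
  By Corollary \ref{cor_etale} we may replace $E_{S\setminus I}$ by $C^{k-1}$. The algebra of subsets
  is then a product of $\binom{k-1}{i-1}$ copies of the base field and of some copies of $C$. As $q_C$ is
  hyperbolic,
  \[ \sum_{|J|=2i}\theta(4i)=\tbinom{k-1}{i-1}\theta(4k)=\theta\big(4i\tbinom ki\big). \]
  For $i\geq3$ the fraction $2^i/4i$ has odd denominator in lowest terms. Since $W(L)$ has no odd torsion
  and $\ind(a)$ is a power of $2$, multiplying by this fraction gives both claims.
\end{proof}

\subsection{The main congruence}

For $n=2k$ and $d$ even, we set
\[ c(n,d)=\sum_{i=i_0}^{d/2}2^{d-i}\binom ki\binom{k-i}{d-2i},\qquad
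   i_0=\begin{cases}3&\text{if $8$ divides $n$,}\\ 2&\text{otherwise.}\end{cases} \]

\begin{thm}\label{thm_cong}
  Let $(A,\sigma)$ be an algebra with orthogonal involution of even degree $n$ over a field $L$ of
  characteristic not $2$, and let $d$ be even with $2\leq d\leq n$.
  If $d=4$ and $n\equiv4\bmod 8$, then $Q_n^4(A,\sigma)$ lies in $I^2(L)$ and has class $[A]$.
  In all other cases $2\ind(A)$ divides $c(n,d)$, and
  \[ Q_n^d(A,\sigma)-\theta_A(c(n,d))\in I^{d-1}(L). \]
\end{thm}

\begin{proof}
  We may assume $A$ is not split, so $L$ is infinite. Let $\sigma$ be adjoint to $h=\tr_{E/L}(y)$.
  The even component of Lemma \ref{lem_expand} is
  \[ Q_n^d(h)=\sum_{j=0}^dR_j,\qquad R_j=\sum_{|J|=j}Q_j^j(h_J)M_{d-j}(E_{S\setminus J}). \]
  If $j$ is odd then $L_J$ splits $a$, so $Q_j^j(h_J)\in I^{j-1}$. Also $Q_2^2(h_J)\in I$. By Lemma
  \ref{lem_m}, $R_j\in I^{d-1}$ whenever $j$ is odd or $j\leq2$.

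  Let $j=2i\geq6$. Modulo $I^{d-1}$, Proposition \ref{prop_top} allows us to replace $Q_j^j(h_J)$ by the
  negligible element $\theta(2^i)$. By Corollary \ref{cor_etale} we may then replace
  $M_{d-j}(E_{S\setminus J})$ by $M_{d-j}(C^{k-i})=2^{d-2i}\binom{k-i}{d-2i}$. Lemma \ref{lem_sum_theta} gives
  \[ R_{2i}\equiv\theta\left(2^{d-i}\binom ki\binom{k-i}{d-2i}\right)\mod I^{d-1}. \]

  There remains $R_4$, when $d\geq4$. By Proposition \ref{prop_top} it lies in $I^{d-2}$. Applying Corollary
  \ref{cor_etale} to the negligible class $a$, and then corestricting, we find that its class is
  \[ \binom n4\binom{k-2}{d-4}\rho^{d-4}a=\binom k2\binom{k-2}{d-4}\rho^{d-4}a. \]
  If $8$ divides $n$, this is zero. If $n\equiv4\bmod8$ and $d=4$, it is $a$. In the other cases, either
  $\ind(a)\leq2$, or $\ind(a)\leq4$ and $d\geq6$. Then by (\ref{eq_theta_small}), $\theta(2^{d-2})$ is defined and
  lies in $I^{d-2}$, with class $\rho^{d-4}a$. So the congruence for $R_{2i}$ also holds for $i=2$.
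\end{proof}

\begin{ex}
  In degree $8$ we have $c(8,4)=0$, $c(8,6)=32$ and $c(8,8)=16$. So every algebra with orthogonal
  involution of degree $8$, including the indecomposable ones, satisfies
  \[ Q_8^4\in I^3,\qquad Q_8^6-2(8-T_A)\in I^5,\qquad Q_8^8-(8-T_A)\in I^7 . \]
\end{ex}

\subsection{Extending cohomological invariants}

An invariant of $\Orth_n$ \emph{extends} an even invariant $\alpha$ of $\Quad_n$ if it takes the value
$\alpha(q)$ on the adjoint involution of any $q\in\Quad_n(L)$.

Let $(A,\sigma)$ be an algebra with involution of the first kind over $K$, with $\eps=1$ if $\sigma$ is
orthogonal and $\eps=-1$ otherwise. Let $\Herm_n^\eps(A,\sigma)$ be the functor of $\eps$-hermitian forms of
reduced dimension $n$, where $n$ is a multiple of $\ind(A)$, so that such forms exist over $K$. This is the
functor of torsors under the orthogonal group of any one of them. Taking adjoint involutions maps it to
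$\Orth_n$, and identifies similarity classes of forms with conjugacy classes of orthogonal involutions on
a fixed algebra. As in \cite{G4}, an extension of $\alpha$ is an invariant of similarity classes which agrees
with $\alpha$ over the splitting fields of $A$.

\begin{thm}\label{thm_herm}
  For every $(A,\sigma)$ and every multiple $n$ of $\ind(A)$, each even invariant in $IC(\Quad_n)$ extends
  to a liftable invariant of $\Herm_n^\eps(A,\sigma)$. Two extensions differ by a negligible constant.
\end{thm}

\begin{proof}
  The last claim is Corollary \ref{cor_invol}(1). If $n$ is odd then $A$ is split. Any invariant $\alpha$ of
  $\Quad_n$ is liftable, and if it is even its lifts become even after composing with $q\mapsto\fdiag{\det q}q$.

  Let $n$ be even. Elements of $H^j(K)$ lift to $I^j(K)$, so by Lemma \ref{lem_basis} it is enough to treat
  $v_{d-1}$ for $d$ even. Since $\theta$ is negligible, the class of $Q_n^d-\theta(c(n,d))$ extends $v_{d-1}$
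  by Theorem \ref{thm_cong}, unless $d=4$ and $n\equiv4\bmod8$. In that case $\ind(A)\leq4$, so
  $[A]=[D_1]+[D_2]$ with $D_i$ quaternion algebras over $K$. The element $\psi=n_{D_1}-n_{D_2}\in I^2(K)$ is
  negligible and has class $[A]$. So $Q_n^4-\psi$ has values in $I^3$, and its class extends $v_3$.
\end{proof}

The only choice made in this proof is that of $\psi$. We now show that it cannot be avoided. Compare
\cite{GPT}, where a discriminant of degree $3$ is constructed for symplectic involutions when $8$ divides
the degree.

\begin{thm}\label{thm_orth}
  Let $n$ be even, and let $\alpha=x_0+x_1v_1+x_3v_3+\dots+x_{n-1}v_{n-1}$, with $x_i\in H^*(K)$, be an even
  invariant of $\Quad_n$. Then $\alpha$ extends to $\Orth_n$ if and only if
  \[ n\not\equiv4\bmod8\qquad\text{or}\qquad x_3\in\rho H^*(K). \]
  In that case $\alpha$ has a liftable extension, and the difference of two extensions depends only on the
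  underlying algebra.
\end{thm}

\begin{proof}
  The last claim is again Corollary \ref{cor_invol}(1). Outside the exceptional case,
  $(A,\sigma)\mapsto Q_n^d(A,\sigma)-\theta_A(c(n,d))$ is a Witt invariant of $\Orth_n$, whose class
  $\hat v_{d-1}$ extends $v_{d-1}$. So assume $n\equiv4\bmod8$. By Theorem \ref{thm_cong} and
  (\ref{eq_theta_small}), $2Q_n^4-\theta_A(8)$ has values in $I^4$, and its class extends $\rho v_3$.
  This proves that the condition is sufficient.

  Conversely, if $\alpha$ extends, then $x_3v_3$ has an extension $\beta$, since the other terms extend.
  The kernel of $H^*(K)\to H^*(K(\sqrt{-1}))$ is $\rho H^*(K)$. So we may assume that $-1$ is a square in $K$,
  and we must show that $x_3=0$. Note that now $2=0$ in all Witt rings.

  For quaternion algebras $D_1$ and $D_2$, let $B(D_1,D_2)$ be the algebra $D_1\otimes D_2\otimes M_{n/4}$, with the
  canonical involutions on the first two factors and, on the last one, the involution adjoint to the sum of
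  $\fdiag1$ and a hyperbolic form. The invariants of quaternion algebras have basis $1,[D]$ over any base field
  \cite[\S 18]{GMS}. Applying this to each variable gives $y_0,\dots,y_3\in H^*(K)$ with
  \[ \beta(B(D_1,D_2))=y_0+y_1[D_1]+y_2[D_2]+y_3[D_1][D_2]. \]
  Over the rational function field $L=K(r,s,t)$, put $D=(r,st)$. Then $B((r,s),(r,t))$ and $B(D,M_2(L))$ are given
  by two involutions $\sigma$ and $\sigma'$ on the same algebra $M_k(D)$. As $(r)(r)=0$,
  \begin{equation}\label{eq_diff}
    \beta(\sigma)-\beta(\sigma')=(y_1+y_2)(r)(t).
  \end{equation}

  We compute this difference in a second way. On involutions of $M_k(D)$, the class of $Q_n^4-n_D$ in $H^3$
  extends $v_3$. So by Corollary \ref{cor_invol}(1), $\beta(\sigma)-\beta(\sigma')$ is $x_3$ times the class of
  $Q_n^4(\sigma)-Q_n^4(\sigma')$. Each of our two involutions is adjoint to a form $h\perp\Hy(V)$, with $h$ as in
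  Lemma \ref{lem_biquat} and $l=\dim V=k-2$ divisible by $4$. By Example \ref{ex_hyp}, both
  $\lambda^2(\Hy(V))=-(l/2)T_D$ and $\lambda^4(\Hy(V))=\binom l2$ vanish in $W(L)$. As $\binom n4$ and $\binom{n-2}2$
  are odd,
  \[ Q_n^4(h\perp\Hy(V))=1+\lambda^2(h)+\lambda^4(h)=\fdiag2(n_{D_1}+n_{D_2}). \]
  Therefore
  \[ Q_n^4(\sigma)-Q_n^4(\sigma')=\fdiag2\big(\pfis{r,s}+\pfis{r,t}-\pfis{r,st}\big)=\fdiag2\pfis{r,s,t}. \]
  Comparing with (\ref{eq_diff}), we get $x_3(r)(s)(t)=(y_1+y_2)(r)(t)$. Taking residues at $s$, $r$ and $t$
  gives $x_3=0$.
\end{proof}

Theorem \ref{thm_orth} describes all mod $2$ cohomological invariants of $PGO_n$, up to the invariants of
algebras of degree $n$ and exponent dividing $2$. We do not determine the latter in general, but in the
following case the description is complete.

\begin{coro}
  If $n\equiv2\bmod4$, then $IC(\Orth_n)$ is a free $H^*(K)$-module with basis
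  $1,[A],\hat v_1,\hat v_3,\dots,\hat v_{n-1}$.
\end{coro}

\begin{proof}
  By Lemma \ref{lem_basis}, an invariant agrees on split algebras with a unique combination of $1$ and the
  $\hat v_i$. The difference depends only on $A=M_{n/2}(D)$. It is thus an invariant of the quaternion algebra $D$
  vanishing when $D$ is split, so it equals $x[D]$ for a unique $x\in H^*(K)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bac} T.~Bachmann, \emph{Some remarks on units in Grothendieck-Witt rings}, arXiv:1612.04728.

\bibitem{BPQ} E.~Bayer-Fluckiger, R.~Parimala, A.~Qu\'eguiner-Mathieu, \emph{Pfister involutions},
Proc. Indian Acad. Sci. Math. Sci. 113 (2003).

\bibitem{Ber} G.~Berhuy, \emph{Cohomological invariants of quaternionic skew-hermitian forms},
Arch. Math. 88 (2007).

\bibitem{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic
forms}, AMS Colloquium Publications 56, 2008.

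\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, \emph{Cohomological invariants in Galois
cohomology}, AMS University Lecture Series 28, 2003.

\bibitem{GPT} S.~Garibaldi, R.~Parimala, J.-P.~Tignol, \emph{Discriminant of symplectic involutions},
Pure Appl. Math. Q. 5 (2009), 349--374.

\bibitem{G1} N.~Garrel, \emph{Mixed Witt rings of algebras with involution}, arXiv:1903.07255.

\bibitem{G2} N.~Garrel, \emph{Lambda-operations for hermitian forms over algebras with involution},
arXiv:2304.02617.

\bibitem{G3} N.~Garrel, \emph{Witt and cohomological invariants of Witt classes}, Ann. K-Theory 5 (2020).

\bibitem{G4} N.~Garrel, \emph{Even Stiefel-Whitney invariants for anti-hermitian quaternionic forms},
arXiv:2304.07807.

\bibitem{G5} N.~Garrel, \emph{Witt invariants of quaternionic forms}, arXiv:2504.08920.

\bibitem{HL} Y.~Hu, A.~Lourdeaux, \emph{Cohomological invariants of hermitian forms that detect
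hyperbolicity}, arXiv:2604.00581.

\bibitem{Kah} B.~Kahn, \emph{Classes de Stiefel-Whitney de formes quadratiques et de repr\'esentations
galoisiennes r\'eelles}, Invent. Math. 78 (1984).

\bibitem{BOI} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions},
AMS Colloquium Publications 44, 1998.

\bibitem{Mer} A.~Merkurjev, \emph{Degree three cohomological invariants of semisimple groups},
J. Eur. Math. Soc. 18 (2016).

\bibitem{OVV} D.~Orlov, A.~Vishik, V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to
quadratic forms}, Ann. of Math. 165 (2007).

\bibitem{Voe} V.~Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\end{thebibliography}

\end{document}
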